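\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}

\title{Target percolation on an arbitrary tree:\\ probability of survival and capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attach i.i.d. labels to the vertices of a locally finite tree, and let a ray survive if its sequence of labels lies in a given closed target set. We prove that the probability that some ray survives is at most $8$ times the capacity of the tree in the gauge formed by the survival probabilities of a single path, and that the constant $8$ cannot be lowered. This settles a conjecture made by Pemantle and Peres in 1995. We also describe all targets for which positive capacity is equivalent to survival on every tree. For independent percolation the inequality, with constant $2$, is due to Lyons.
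\end{abstract}

\section{Introduction and main results}

Random walks indexed by a general tree go back to Joffe and Moncayo \cite{JM} and were studied systematically by Benjamini and Peres \cite{BP}. A central question about them is how large the tree must be for one of its rays to show a behavior that has probability zero along any fixed ray. Evans \cite{Ev} put such questions in a common form, now called target percolation: the vertices carry i.i.d. labels, and one looks for a ray whose labels form a sequence from a prescribed set.

If this set is a product, the model is independent percolation. Lyons \cite{Ly} proved that the survival probability then lies between one and two times the capacity of the tree in the gauge $p_n$, where $p_n$ is the probability that a fixed path survives $n$ steps (see also \cite{BPP}, \cite{Mar}). The lower bound comes from the second moment method and extends to many other targets. The upper bound is harder to extend, because the labels above a vertex may favor one of its subtrees at the expense of another. For arbitrary dependent percolation it is false, as one sees by retaining a single uniformly chosen ray of the binary tree.

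Pemantle and Peres \cite[Conjecture 1]{PP} conjectured that, for every target, survival with positive probability nevertheless forces positive capacity in the gauge $p_n$. In his survey, Pemantle \cite[Section 5]{Pem} called this converse to the second moment method ``the most important open problem about tree-indexed processes''. We prove the conjecture in a quantitative form with the optimal constant.

The method comes from the work of Vatutin and Dyakonova \cite{VD} on multitype branching processes in random environment, which extends a single-type argument of Geiger and Kersting \cite{GK}. In Lemma 5 and Corollary 6 of \cite{VD}, the vector of survival probabilities is averaged with weights transported by the mean matrices. The reciprocal of the average changes by a nonnegative term in each generation, and these terms are summed. The surviving vertices of a target percolation also form a multitype branching process, the type being the history of labels, so the same scheme is available. Here, however, the terms have to be bounded from below, and for the plain average they may vanish. We therefore subtract a type-dependent correction from the reciprocal before averaging. Each edge then contributes at least one eighth of its electrical resistance. The correction is modelled on Bellman function proofs of the Carleson embedding theorem (see \cite{NTV}).

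We now fix the notation. Trees are locally finite and have a root $o$. A leaf is a vertex without children, and infinite trees are assumed to have no leaves. We write $|v|$ for the level of a vertex $v$ and $\Gamma_n$ for the $n$-th level of a tree $\Gamma$. The boundary $\partial\Gamma$ is the set of rays if $\Gamma$ is infinite, and the set of leaves if $\Gamma$ is finite. The last common ancestor of $\xi$ and $\eta$ is denoted by $\xi\wedge\eta$.

Let $X_1,X_2,\ldots$ be i.i.d. elements of a measurable space $\mathbb{S}$, and let $\F_n=\sigma(X_1,\ldots,X_n)$, with $\F_0$ trivial. A \emph{target} is a sequence $B=(B_n)_{n\geq1}$ of measurable sets $B_n\subseteq\mathbb{S}^n$ such that $B_{n+1}\subseteq B_n\times\mathbb{S}$. A closed set of infinite sequences gives a target through its projections. Put
\begin{equation*}
A_n:=\{(X_1,\ldots,X_n)\in B_n\},\qquad p_n:=\PP(A_n),
\end{equation*}
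where $A_0$ is the sure event. To exclude a trivial case we assume that $p_n>0$ for all $n$.

The vertices $v\neq o$ of $\Gamma$ receive independent labels distributed as $X_1$. The root is \emph{alive}, and a vertex of level $n$ is alive if the labels on the path leading to it form an element of $B_n$. A ray is alive if all its vertices are. The \emph{survival probability} $P(B;\Gamma)$ is the probability that some element of $\partial\Gamma$ is alive.

Set $r_0:=1$ and $r_n:=1/p_n-1/p_{n-1}$ for $n\geq 1$. For a finite measure $\mu$ on $\partial\Gamma$, let $\mu(v)$ be the mass of the boundary points descending from $v$. The energy of $\mu$ and the capacity of $\Gamma$ in the gauge $p$ are
\begin{equation}
I_p(\mu):=\iint\frac{\mu(d\xi)\,\mu(d\eta)}{p_{|\xi\wedge\eta|}}=\sum_{v\in\Gamma}r_{|v|}\,\mu(v)^2,
\qquad
\Cp_p(\Gamma):=\sup_{\mu(\partial\Gamma)=1}\frac1{I_p(\mu)},
\label{Energy}
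\end{equation}
where $p_\infty:=\lim p_n$. The same definitions apply to any positive nonincreasing gauge $\varphi$ with $\varphi_0=1$.

\begin{theorem}
\label{T_main}
For every target $B$ and every tree $\Gamma$,
\begin{equation}
P(B;\Gamma)\leq 8\Cp_p(\Gamma).
\label{Main}
\end{equation}
For every $c<8$ there are a target and an infinite tree with $P(B;\Gamma)>c\Cp_p(\Gamma)$.
\end{theorem}

Thus the constant $2$ of the independent case has to be multiplied by $4$. The proof shows that this factor is the constant in Hardy's inequality.

The closest earlier results are in Section 4 of \cite{PP}. They give extinction under either of two hypotheses, each stronger than zero capacity. The first is that $\partial\Gamma$ has $\sigma$-finite Hausdorff measure in the gauge $p$, and is treated there for increasing targets. The second is that $\sum r_n/|\Gamma_n|=\infty$, which is equivalent to zero capacity when $\Gamma$ is spherically symmetric. Criteria of another kind, involving a capacity of the target or of a subset of a product tree, were obtained in \cite{Ev} and \cite{Ly}.

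Pemantle \cite[Conjecture 2]{Pem} proposed approaching the problem through an arbitrarily selected alive ray. The next theorem shows that every selection rule produces a measure of finite energy.

\begin{theorem}
\label{T_witness}
Let $\Gamma$ be an infinite tree, and let $\xi$ be any random ray that is defined and alive on the event of survival. Then the measure $\nu(\cdot):=\PP(\text{survival},\ \xi\in\cdot\,)$ satisfies $I_p(\nu)\leq32\,P(B;\Gamma)$.
\end{theorem}

Inequality (\ref{Main}) cannot always be reversed. If the labels are unbounded positive integers and $A_n=\{X_1\geq n\}$, then $P(B;\Gamma)=0$ for all infinite trees. The targets for which it can be reversed are singled out by the following property of a single path.

\medskip
\textbf{Condition M}. There is a nonnegative $(\F_n)$-martingale $(M_n)$ such that $M_0=1$, $M_n=0$ outside $A_n$, and $\sup_np_n\E[M_n^2]<\infty$.

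\begin{theorem}
\label{T_char}
For a target $B$ the following statements are equivalent:

(i) Condition M holds;

(ii) there is $c>0$ such that $c\Cp_p(\Gamma)\leq P(B;\Gamma)\leq8\Cp_p(\Gamma)$ for every infinite tree $\Gamma$;

(iii) for every infinite tree $\Gamma$, $P(B;\Gamma)>0$ if and only if $\Cp_p(\Gamma)>0$.
\end{theorem}

This covers the quasi-Bernoulli targets of \cite{Pem}, that is, those for which
\begin{equation}
\PP(u\text{ and }v\text{ are alive})\leq L\,p_{|u|}\,p_{|v|}/p_{|u\wedge v|}
\label{QB}
\end{equation}
with a constant $L$ (see the remark after Lemma \ref{L_separ}).

We give three examples. The last one uses Conditions H1--H5 of \cite{VD} on a random positive matrix $X_1$, whose norm $|X_1|$ is the sum of its entries. They require that $\E[|X_1|^\varepsilon]<\infty$ for some $\varepsilon>0$, that the support act strongly irreducibly, that the ratios of entries be bounded by a constant, that the upper Lyapunov exponent be zero, and that with positive probability all row sums exceed $1$.

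\begin{corollary}
\label{C_examples}
In each of the following cases there are constants $0<c<C<\infty$ such that $c\Cp_\varphi(\Gamma)\leq P(B;\Gamma)\leq C\Cp_\varphi(\Gamma)$ for every infinite tree $\Gamma$.

(a) The labels are steps of the simple random walk on $\mathbb{Z}^2$, and
\begin{equation*}
A_n=\{X_1+\cdots+X_k\neq0,\ 1\leq k\leq n\},\qquad\varphi_n=1/\ln(n+e).
\end{equation*}

(b) The labels are centered vectors in $\mathbb{R}^d$, $d\geq2$, with identity covariance and finite moments of all orders, $K\neq\mathbb{R}^d$ is an open convex cone, $x$ is a sufficiently large multiple of a point of $K$, and
\begin{equation*}
A_n=\{x+X_1+\cdots+X_k\in K,\ 1\leq k\leq n\},\qquad\varphi_n=(n+1)^{-\beta/2}.
\end{equation*}
Here $\beta\geq1$ is the degree of homogeneity of the positive harmonic function in $K$ that vanishes on $\partial K$.

(c) The labels are matrices satisfying H1--H5 and $\E[|X_1|^{-\varepsilon}]<\infty$, $x$ is a probability row vector, $a>0$, and
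\begin{equation*}
A_n=\{a+\ln|xX_1\cdots X_k|>0,\ 1\leq k\leq n\},\qquad\varphi_n=(n+1)^{-1/2}.
\end{equation*}
\end{corollary}

Theorem \ref{T_main} also confirms a dichotomy predicted in the remark after Theorem 2.2 of \cite{PP}. Let the labels be real, with mean zero and finite positive variance, and let $S(v)$ be their sum along the path to $v$. Let $f$ be positive and increasing, with $\sum n^{-3/2}f(n)<\infty$. It is shown in \cite{PP} that on a tree of positive capacity in the gauge $(n+1)^{-1/2}$ there is a.s. a ray along which eventually $S(v)\geq f(|v|)$.

\begin{corollary}
\label{C_dich}
If an infinite tree has zero capacity in the gauge $(n+1)^{-1/2}$, then a.s. every ray contains infinitely many vertices with $S(v)<-f(|v|)$.
\end{corollary}

\section{Auxiliary results}

We begin with the function used for averaging. On the convex cone $\mathcal{D}:=\{(q,V):0\leq2q\leq V\}$ define
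\begin{equation*}
\Psi(q,V):=\frac{qV}{V-q}=q+\frac{q^2}{V-q},\qquad\Psi(0,0):=0.
\end{equation*}
The second expression shows that $q\leq\Psi(q,V)\leq2q$, and that $\Psi$ is continuous, jointly convex and nonincreasing in $V$. For $q>0$,
\begin{equation}
\frac1{\Psi(q,V)}=\frac1q-\frac1V.
\label{Recip}
\end{equation}

\begin{lemma}
\label{L_psi}
If $V\geq2$ and $y_1,\ldots,y_m\in[0,1]$, then
\begin{equation}
\Psi\Big(1-\prod_{j=1}^m(1-y_j),V\Big)\leq\sum_{j=1}^m\Psi(y_j,V).
\label{Parallel}
\end{equation}
If $(q,V)$ is a bounded random point of $\mathcal{D}$ with $\E[q]>0$, and $t\geq1$ is a constant, then
\begin{equation}
\frac1{\E[\Psi(q,tV)]}\geq\frac1{\E[\Psi(q,V)]}+\frac{1-t^{-1}}{\E[V]}.
\label{Series}
\end{equation}
\end{lemma}

\textbf{Proof}. We have $\Psi(1-e^{-s},2)=2\tanh(s/2)$. By (\ref{Recip}),
\begin{equation*}
\Psi(q,V)=\frac{\Psi(q,2)}{1+(1/2-1/V)\Psi(q,2)},
\end{equation*}
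which for $V\geq2$ is an increasing concave function of $\Psi(q,2)$. Hence $s\mapsto\Psi(1-e^{-s},V)$ is concave on $[0,\infty)$. It vanishes at zero and is therefore subadditive. Taking $s_j=-\ln(1-y_j)$ gives (\ref{Parallel}) when all $y_j<1$, and the remaining case follows by continuity.

For the second claim put $Y:=\Psi(q,tV)$. Then $Y=0$ on $\{q=0\}$, and on $\{q>0\}$ we have $1/Y=1/\Psi(q,V)+(1-t^{-1})/V$. Multiply this identity by $Y^2$, take expectations and apply the Cauchy--Schwarz inequality to each term:
\begin{align*}
\E[Y]&=\E\Big[\frac{Y^2}{\Psi(q,V)};q>0\Big]+(1-t^{-1})\,\E\Big[\frac{Y^2}{V};q>0\Big]\\
&\geq(\E[Y])^2\Big(\frac1{\E[\Psi(q,V)]}+\frac{1-t^{-1}}{\E[V]}\Big).
\end{align*}
Division by $(\E[Y])^2$ gives (\ref{Series}). $\square$

\medskip
Next we construct the correction. It is determined by the target and the height of the tree. Write $t_n:=(p_n/p_{n+1})^{1/2}\geq1$.

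\begin{lemma}
\label{L_weight}
For every $N$ there are bounded $\F_n$-measurable variables $V_n$, $0\leq n\leq N$, such that $V_n\geq2$ on $A_n$, $V_n=0$ outside $A_n$, $\E[V_n]\leq4p_n$, and
\begin{equation}
\E[t_nV_{n+1}\mid\F_n]\leq V_n,\qquad n<N.
\label{Super}
\end{equation}
\end{lemma}

\textbf{Proof}. Let $\zeta$ be the largest $k\leq N$ for which $A_k$ occurs, and set
\begin{equation*}
V_n:=2\sqrt{p_n}\;\E\big[p_\zeta^{-1/2}\mathbf{1}_{A_n}\mid\F_n\big].
\end{equation*}
Clearly $V_n=0$ outside $A_n$. On $A_n$ we have $p_\zeta\leq p_n$, so $V_n\geq2$ there. The inclusion $A_{n+1}\subseteq A_n$ gives (\ref{Super}). Finally, since $(p_k-p_{k+1})/\sqrt{p_k}\leq2(\sqrt{p_k}-\sqrt{p_{k+1}})$,
\begin{equation*}
\E\big[p_\zeta^{-1/2};A_n\big]=\sum_{k=n}^{N-1}\frac{p_k-p_{k+1}}{\sqrt{p_k}}+\sqrt{p_N}\leq2\sqrt{p_n}.\qquad\square
\end{equation*}

Let $T$ be a finite tree of height $N$. For a vertex $v$ of level $n$, let $q_v(x_1,\ldots,x_n)$ be the probability that some leaf descending from $v$ is alive when the labels on the path to $v$ are fixed to be $x_1,\ldots,x_n$. We regard $q_v=q_v(X_1,\ldots,X_n)$ as an $\F_n$-measurable random variable. It vanishes outside $A_n$, and it equals $\mathbf{1}_{A_n}$ if $v$ is a leaf. Thus $(q_v,V_n)\in\mathcal{D}$, and we may define
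\begin{equation*}
F_v:=\E[\Psi(q_v,V_n)].
\end{equation*}
Note that $F_v\geq\E[q_v]\geq p_N>0$. The following one-step estimate plays the part of Lemma 5 in \cite{VD}.

\begin{lemma}
\label{L_step}
If $v$ is not a leaf and $w$ runs over its children, then
\begin{equation*}
F_v\leq\sum_w\Big(\frac1{F_w}+\frac{r_{|w|}}8\Big)^{-1}.
\end{equation*}
\end{lemma}

\textbf{Proof}. Let $n=|v|$ and $y_w:=\E[q_w\mid\F_n]$. The subtrees of different children carry independent labels, so $q_v=1-\prod_w(1-y_w)$. By (\ref{Parallel}),
\begin{equation*}
\Psi(q_v,V_n)\leq\sum_w\Psi(y_w,V_n)
\end{equation*}
on $A_n$, while outside $A_n$ both sides vanish. The point $(q_w,t_nV_{n+1})$ lies in $\mathcal{D}$, and so does its conditional expectation. Using (\ref{Super}), monotonicity in $V$, and then Jensen's inequality, we get
\begin{equation*}
\Psi(y_w,V_n)\leq\Psi\big(y_w,\E[t_nV_{n+1}\mid\F_n]\big)\leq\E[\Psi(q_w,t_nV_{n+1})\mid\F_n].
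\end{equation*}
Consequently $F_v\leq\sum_w\E[\Psi(q_w,t_nV_{n+1})]$. Now apply (\ref{Series}), the bound $\E[V_{n+1}]\leq4p_{n+1}$, and the inequality $1-t_n^{-1}\geq(1-t_n^{-2})/2$:
\begin{equation*}
\frac1{\E[\Psi(q_w,t_nV_{n+1})]}\geq\frac1{F_w}+\frac{1-t_n^{-2}}{8p_{n+1}}=\frac1{F_w}+\frac{r_{n+1}}8.\qquad\square
\end{equation*}

These increments of the reciprocals can be summed over the tree by the series and parallel laws.

\begin{corollary}
\label{C_finite}
For every finite tree $T$ we have $P(B;T)\leq8\Cp_p(T)$.
\end{corollary}

\textbf{Proof}. Let $R_v$ be the minimum of $\sum_ur_{|u|}\mu(u)^2$, where $u$ runs over the strict descendants of $v$ and $\mu$ is a probability measure on the leaves descending from $v$. Then $R_v=0$ at the leaves and $1/\Cp_p(T)=1+R_o$. If $v$ is not a leaf, then $R_v$ is the minimum of $\sum_w\theta_w^2(r_{|w|}+R_w)$ over probability vectors $\theta$ on its children. Therefore
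\begin{equation*}
\frac1{R_v}=\sum_w\frac1{r_{|w|}+R_w},
\end{equation*}
with the convention $1/0=\infty$. Lemma \ref{L_step} and induction from the leaves give $1/F_v\geq R_v/8$ for all $v$. At the root, $q_o=P(B;T)$ and $V_0\leq4$ are constants, so (\ref{Recip}) yields
\begin{equation*}
\frac1{P(B;T)}=\frac1{F_o}+\frac1{V_0}\geq\frac{R_o+2}8\geq\frac1{8\Cp_p(T)}.\qquad\square
\end{equation*}

We turn to the optimality of the constant. Let $\kappa$ be the supremum of $P(B;T)/\Cp_p(T)$ over all finite trees, label distributions and targets. We know that $1\leq\kappa\leq8$. For $z\in\mathbb{R}^d$ put
\begin{equation*}
Q(z):=\sum_{i,j=1}^d\frac{z_iz_j}{d+1-\min(i,j)}.
\end{equation*}
The next inequality is obtained by building a new example from many copies of a given one.

\begin{lemma}
\label{L_comb}
For all $d\geq1$ and $s_1,\ldots,s_d>0$,
\begin{equation}
\kappa\geq\Big(\sum_{i=1}^d(1-e^{-s_i})\Big)\min_z\Big\{Q(z)+\kappa\sum_{i=1}^d\frac{z_i^2}{s_i}\Big\},
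\label{Comb}
\end{equation}
where the minimum is taken over probability vectors $z$.
\end{lemma}

\textbf{Proof}. Fix a finite tree $T$ of height $H$ and a target $B$ with gauge $p$. Write $P_0=P(B;T)$ and $C_0=\Cp_p(T)$. For small $\delta>0$ and $1\leq i\leq d$ set
\begin{equation*}
m_i:=\big\lfloor s_i/(\delta^iP_0)\big\rfloor,\qquad n_i:=d+1+(i-1)(H+1).
\end{equation*}

The new tree $T'$ contains a path $o,v_1,\ldots,v_d$. From $v_i$ start $m_i$ further paths, disjoint except for $v_i$, each leading to level $n_i$ and ending at the root of its own copy of $T$. We call such a path, together with its copy of $T$, a \emph{branch} at $v_i$.

A new label has three independent components: an index uniform on $\{1,\ldots,d\}$, a number uniform on $[0,1]$, and an old label. The \emph{class} of a sequence of labels is the index in its first label. The new target $B'$ kills a sequence of class $i$ in the following situations only:
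\begin{itemize}
\item at step $i+1$, if the uniform number at that step exceeds $\delta^i$;
\item at step $n_i+k$, $1\leq k\leq H$, if the old labels at steps $n_i+1,\ldots,n_i+k$ do not form an element of $B_k$;
\item at step $n_{i+1}$, if $i<d$.
\end{itemize}

Suppose that the index at $v_1$ equals $i$. Then $v_i$ is alive, and the branches at $v_i$ contain an alive leaf independently, each with probability $\delta^iP_0$. Hence
\begin{equation}
\liminf_{\delta\to0}P(B';T')\geq\frac1d\sum_{i=1}^d(1-e^{-s_i}).
\label{CombP}
\end{equation}

Let $p'$ be the gauge of $B'$. At step $i\leq d$ the classes $j\geq i$ are surely alive, and the others are alive with probability $O(\delta)$. At step $n_i+k$, $0\leq k\leq H$, the classes $j<i$ are dead, and the classes $j>i$ are alive with probability at most $\delta^{i+1}$. Thus, as $\delta\to0$,
\begin{equation*}
p'_i\to\frac{d+1-i}d,\qquad p'_{n_i+k}\sim\frac{\delta^ip_k}d.
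\end{equation*}

Two leaves lying in different branches, at $v_i$ and at $v_j$, meet at level $\min(i,j)$. For them the kernel in (\ref{Energy}) is $(1+o(1))\,d/(d+1-\min(i,j))$. For two leaves of the same branch at $v_i$ that meet at level $k$ of the copy of $T$, the kernel may be written as
\begin{equation*}
(1+o(1))\,d\,\Big(\frac1{d+1-i}+\frac1{\delta^ip_k}\Big).
\end{equation*}
The error terms are uniform, since $i$, $j$ and $k$ take finitely many values.

Let $\mu$ be a probability measure on $\partial T'$. Denote by $z_{il}$ the mass of the $l$-th branch at $v_i$, and put $z_i=\sum_lz_{il}$. By the definition of $C_0$ and the inequality $\sum_lz_{il}^2\geq z_i^2/m_i$,
\begin{align*}
I_{p'}(\mu)&\geq(1+o(1))\,d\,\Big(Q(z)+\sum_{i,l}\frac{z_{il}^2}{\delta^iC_0}\Big)\\
&\geq(1+o(1))\,d\,\Big(Q(z)+\frac{P_0}{C_0}\sum_{i}\frac{z_i^2}{s_i}\Big),
\end{align*}
uniformly in $\mu$. Since $\kappa\geq P(B';T')\min_\mu I_{p'}(\mu)$, this estimate and (\ref{CombP}) give (\ref{Comb}) with $P_0/C_0$ in place of $\kappa$ on the right-hand side. It remains to let $P_0/C_0$ tend to $\kappa$. $\square$

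\medskip
Two more lemmas are needed for Theorem \ref{T_char}. Let $\mathcal{G}_N$ be the convex set of nonnegative $G\in L^2(\F_N)$ that have mean $1$ and vanish outside $A_N$. For such $G$ write $G_n:=\E[G\mid\F_n]$. If $u$ is a vertex of level $N$, let $G(u)$ be the value of $G$ on the labels of the path to $u$. Conditioning on the labels of the common part of two such paths, we find
\begin{equation}
\E[G(u)G(v)]=\E\big[G_{|u\wedge v|}^2\big].
\label{Two}
\end{equation}

\begin{lemma}
\label{L_separ}
If Condition M fails, then for every $L>0$ there are $N$ and a probability vector $(\lambda_0,\ldots,\lambda_N)$ such that
\begin{equation*}
\sum_{n=0}^N\lambda_np_n\E[G_n^2]\geq L\qquad\text{for all }G\in\mathcal{G}_N.
\end{equation*}
\end{lemma}

\textbf{Proof}. Suppose that for each $N$ some $G^{(N)}\in\mathcal{G}_N$ satisfies $p_n\E[(G_n^{(N)})^2]\leq L$ for all $n\leq N$. Along a diagonal subsequence, $G_n^{(N)}$ converges weakly in $L^2(\F_n)$ for every $n$. Weak limits preserve nonnegativity, vanishing outside $A_n$, upper bounds on the norm, and the martingale identities. The limits therefore satisfy Condition M, which is impossible.

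Hence there is $N$ for which the nonempty convex set
\begin{equation*}
\bigcup_{G\in\mathcal{G}_N}\big\{y\in\mathbb{R}^{N+1}:y_n\geq p_n\E[G_n^2],\ 0\leq n\leq N\big\}
\end{equation*}
does not meet the open convex set $(-\infty,L)^{N+1}$. Take a nonzero linear functional whose values on the first set are no smaller than those on the second. Its coefficients are nonnegative, because it is bounded above on $(-\infty,L)^{N+1}$. Normalizing them gives $\lambda$. $\square$

\medskip
The first paragraph of this proof, applied to $G^{(N)}=\mathbf{1}_{A_N}/p_N$ and combined with (\ref{Two}), also shows that (\ref{QB}) implies Condition M.

Recall that a tree is spherically symmetric if vertices of the same level have equally many children. The following bound is essentially known (see \cite{Ev}, \cite{Ly}). We include a proof, which uses the left-to-right ordering argument of \cite{BPP}.

\begin{lemma}
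\label{L_sym}
If $T$ is a spherically symmetric tree of height $N$, then there is $G\in\mathcal{G}_N$ such that
\begin{equation*}
\frac1{|T_N|^2}\sum_{u,v\in T_N}\E\big[G_{|u\wedge v|}^2\big]\leq\frac2{P(B;T)}.
\end{equation*}
\end{lemma}

\textbf{Proof}. Draw $T$ in the plane and let $\preceq$ be the left-to-right order of its leaves. Let $D_v$ be the event that $v$ is the rightmost alive leaf. Let $g_v$ be the function on $\mathbb{S}^N$ giving the conditional probability of $D_v$ given the labels on the path to $v$. Put $Y:=\sum_vg_v(v)$, so that $\E[Y]=P(B;T)$.

If $u\preceq v$, then the paths to the leaves $v'\succeq v$ meet the path to $u$ only inside the path to $v$. So $g_u(u)$ and $D_v$ are conditionally independent given the labels on the path to $v$, and $\E[g_u(u)g_v(v)]=\E[g_u(u);D_v]$. The events $D_v$ are disjoint, whence
\begin{equation*}
\E[Y^2]\leq2\sum_u\sum_{v\succeq u}\E[g_u(u);D_v]\leq2P(B;T).
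\end{equation*}

For each automorphism $\sigma$ of the rooted tree $T$, the sum $\sum_vg_{\sigma v}(v)$ has the same law as $Y$. The automorphisms act transitively on the leaves, so the average of these sums over $\sigma$ is
\begin{equation*}
\frac{P(B;T)}{|T_N|}\sum_vG(v),\qquad\text{where }G:=\frac1{P(B;T)}\sum_ug_u\in\mathcal{G}_N.
\end{equation*}
By convexity, the second moment of this average is at most $2P(B;T)$. The claim now follows from (\ref{Two}). $\square$

\medskip
We can now prove the results stated in Section 1. Below, $\Gamma^{(N)}$ is the finite tree formed by the levels $0,\ldots,N$ of an infinite tree $\Gamma$. By K\"onig's lemma, $P(B;\Gamma^{(N)})\downarrow P(B;\Gamma)$.

\medskip
\textbf{Proof of Theorem \ref{T_main}}. Finite trees are covered by Corollary \ref{C_finite}. Let $\Gamma$ be infinite, with $P(B;\Gamma)>0$. The same corollary gives probability measures $\mu_N$ on $\Gamma_N$ with $I_p(\mu_N)\leq8/P(B;\Gamma)$. Along a subsequence, $\mu_N(v)$ converges for every vertex $v$. By local finiteness the limits are additive over children, so they define a probability measure $\mu$ on $\partial\Gamma$. Fatou's lemma applied to the sum in (\ref{Energy}) gives $I_p(\mu)\leq8/P(B;\Gamma)$. This proves (\ref{Main}).

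Next we show that $\kappa=8$. Let $g$ be a probability vector with $d$ positive entries, and take $s_i=\varepsilon g_i$ in (\ref{Comb}). As $\varepsilon\to0$, the first factor there is $\varepsilon-\frac12\varepsilon^2\sum g_i^2+O(\varepsilon^3)$. Every probability vector $z$ satisfies
\begin{equation*}
\sum_i\frac{z_i^2}{g_i}=1+\sum_i\frac{(z_i-g_i)^2}{g_i}.
\end{equation*}
Hence the minimizers in (\ref{Comb}) tend to $g$, and the minimum equals $\kappa/\varepsilon+Q(g)+o(1)$. We obtain
\begin{equation*}
\kappa\geq\kappa+\varepsilon\Big(Q(g)-\frac\kappa2\sum_ig_i^2\Big)+o(\varepsilon),
\end{equation*}
and therefore $\kappa\geq2Q(g)/\sum g_i^2$. Now choose $g_i$ proportional to $(d+1-i)^{-1/2}$, the usual nearly extremal sequence for Hardy's inequality \cite{HLP}. Then, as $d\to\infty$,
\begin{equation*}
\frac{Q(g)}{\sum g_i^2}
=\frac{\sum_{k,l\leq d}(kl)^{-1/2}/\max(k,l)}{\sum_{k\leq d}k^{-1}}
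\geq\frac{2\sum_{k\leq d}k^{-3/2}\sum_{l<k}l^{-1/2}}{\sum_{k\leq d}k^{-1}}\longrightarrow4.
\end{equation*}
Thus $\kappa=8$.

It remains to pass to infinite trees. Given $c<8$, take a finite tree $T$ of height $H$ and a target $B$ with $P(B;T)>c\Cp_p(T)$. Form $\Gamma$ by attaching $m$ infinite paths to each leaf of $T$. Add to every label an independent mark, present with probability $\delta$. Define a target $B'$ by declaring a vertex alive if it is alive for $B$, or if the path to it contains a marked vertex whose parent is alive for $B$. Then
\begin{equation*}
P(B';\Gamma)\geq\big(1-(1-\delta)^m\big)P(B;T).
\end{equation*}
The new gauge satisfies $p_n'\leq p_n+n\delta$, so (\ref{Energy}) gives
\begin{equation*}
\Cp_{p'}(\Gamma)\leq\Cp_{p'}(T)\leq(1+H\delta/p_H)\Cp_p(T).
\end{equation*}
Choosing $\delta$ small and then $m$ large, we get $P(B';\Gamma)>c\Cp_{p'}(\Gamma)$. $\square$

\medskip
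\textbf{Proof of Theorem \ref{T_witness}}. We pass from capacity to energy by a level set argument of the kind used for Maz'ya's capacitary inequalities \cite{Maz}. Write $P=P(B;\Gamma)$, and assume $P>0$, the other case being trivial. Let $\nu_N$ be the projection of $\nu$ to $\Gamma_N$. Put $J:=I_p(\nu_N)<\infty$ and
\begin{equation*}
U(u):=\sum_{v\in\Gamma_N}\frac{\nu_N(v)}{p_{|u\wedge v|}},\qquad K_t:=\{u\in\Gamma_N:U(u)>t\}.
\end{equation*}
By (\ref{Energy}), the energy is a nonnegative definite quadratic form. So every probability measure $\mu$ on $K_t$ satisfies $t\leq\int U\,d\mu\leq(I_p(\mu)J)^{1/2}$. If $K_t$ is nonempty, the finite tree formed by the paths to $K_t$ thus has capacity at most $J/t^2$. The ray $\xi$ can pass through $K_t$ only if this set contains an alive vertex, so Corollary \ref{C_finite} gives $\nu_N(K_t)\leq8J/t^2$. Therefore
\begin{equation*}
J=\int_0^\infty\nu_N(K_t)\,dt\leq\int_0^\infty\min\Big(P,\frac{8J}{t^2}\Big)dt=2\sqrt{8PJ},
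\end{equation*}
that is, $J\leq32P$. As $N\to\infty$, $I_p(\nu_N)$ increases to $I_p(\nu)$. $\square$

\medskip
\textbf{Proof of Theorem \ref{T_char}}. Assume (i), and let $L:=\sup_np_n\E[M_n^2]$. For a probability measure $\mu$ on $\partial\Gamma$ put $Y:=\sum_{v\in\Gamma_N}\mu(v)M_N(v)$. Then $\E[Y]=1$, and $\E[Y^2]\leq LI_p(\mu)$ by (\ref{Two}). Hence
\begin{equation*}
P(B;\Gamma^{(N)})\geq\PP(Y>0)\geq\frac1{LI_p(\mu)}.
\end{equation*}
Together with Theorem \ref{T_main}, this gives (ii) with $c=1/L$. Clearly (ii) implies (iii).

Suppose now that (i) fails. We construct a tree of positive capacity on which the percolation dies out. For $k\geq1$ let $N_k$ and $\lambda^{(k)}$ be given by Lemma \ref{L_separ} with $L=4^k$, and set $\lambda_n^{(k)}=0$ for $n>N_k$. Define
\begin{equation*}
a_n:=p_n\Big(2^{-n}+\sum_{k\geq1}2^{-k}\lambda_n^{(k)}\Big),\qquad b_n:=\sum_{j\geq n}a_j,\qquad n\geq0.
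\end{equation*}
Then $\sum a_n/p_n=3$, and the numbers $b_n$ are positive and decrease to zero. Let $\Gamma$ be the spherically symmetric tree in which $|\Gamma_n|$ is the largest power of $2$ not exceeding $b_0/b_n$.

Let $\ell$ be the level of the last common vertex of two independent uniform rays of $\Gamma$. The probability $\PP(\ell\geq n)=1/|\Gamma_n|$ lies between $b_n/b_0$ and $2b_n/b_0$. Summation by parts shows that, for every nonnegative nondecreasing sequence $(y_n)$,
\begin{equation}
\frac1{b_0}\sum_na_ny_n\leq\E[y_\ell]\leq\frac2{b_0}\sum_na_ny_n.
\label{Parts}
\end{equation}
With $y_n=1/p_n$, the upper bound shows that the uniform measure has energy at most $6/b_0$. Thus $\Cp_p(\Gamma)>0$.

On the other hand, let $G$ be given by Lemma \ref{L_sym} for the tree $\Gamma^{(N_k)}$. The sequence $y_n=\E[G^2_{\min(n,N_k)}]$ is nondecreasing, and the lower bound in (\ref{Parts}) gives
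\begin{equation*}
\frac2{P(B;\Gamma^{(N_k)})}\geq\E[y_\ell]\geq\frac{2^{-k}}{b_0}\sum_{n=0}^{N_k}\lambda_n^{(k)}p_n\E[G_n^2]\geq\frac{2^k}{b_0}.
\end{equation*}
Letting $k\to\infty$, we get $P(B;\Gamma)=0$. So (iii) fails. $\square$

\medskip
\textbf{Proof of Corollary \ref{C_examples}}. In this proof $C$ denotes constants that may change from line to line. It suffices to check that $p_n\leq C\varphi_n$, and to find a nonnegative martingale with $M_0=1$, $M_n=0$ outside $A_n$ and $\E[M_n^2]\leq C/\varphi_n$. Indeed, Condition M then holds, and the Cauchy--Schwarz inequality $1\leq p_n\E[M_n^2]$ shows that the gauges $p$ and $\varphi$ are comparable.

In case (a), $p_n\sim\pi/\ln n$. The potential kernel $h$ of the walk is nonnegative, vanishes at the origin, equals $1$ at its neighbors, is harmonic off the origin, and satisfies $h(y)\leq C\ln(2+|y|)$; see \cite[Chapter 4]{LL}. For $n\geq1$ take $M_n=h(X_1+\cdots+X_n)\mathbf{1}_{A_n}$. This variable has mean $1$ and is at most $C\ln(n+e)$, which gives the required bound.

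In case (b), put $S_n=x+X_1+\cdots+X_n$. Denisov and Wachtel \cite{DW} constructed a function $h$ on $K$, harmonic for the walk killed on leaving $K$, such that $0\leq h(y)\leq C(1+|y|)^\beta$, $h(x)>0$ for $x$ as in the statement, and $p_n\sim\mathrm{const}\cdot h(x)n^{-\beta/2}$.

In case (c), put $S_n=a+\ln|xX_1\cdots X_n|$ and $\beta=1$. The direction of $xX_1\cdots X_n$ and the value $S_n$ form a Markov chain, which we kill when $S_n\leq0$. By \cite{LPP} (see Lemma 2 and Theorem 3 in \cite{VD}), the killed chain has a harmonic function with $0<h(y,s)\leq C(1+s)$, and $p_n\leq Cn^{-1/2}$.

In both cases, evaluating $h$ along the killed chain and normalizing gives a martingale with $M_n\leq C(1+|S_n|)^\beta\mathbf{1}_{A_n}$. We claim that
\begin{equation}
\E\big[|S_{n+m}-S_n|^{2\beta}\mid\F_n\big]\leq Cm^\beta.
\label{Incr}
\end{equation}
In case (b) this is the Marcinkiewicz--Zygmund inequality.

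In case (c), if $b$ bounds the ratios of entries of each factor, then $b^2$ bounds those of $\Pi_m=X_1\cdots X_m$. Hence $\ln|y\Pi_m|-\ln|\Pi_m|$ is bounded uniformly in $m$ and in probability vectors $y$. The numbers $e_m=\E[\ln|\Pi_m|]$ therefore satisfy $|e_{n+m}-e_n-e_m|\leq C$. Since $e_m/m\to0$, they are bounded, and so $|\E[S_{n+m}-S_n\mid\F_n]|\leq C$ for all $n$ and $m$. The increments $\Delta_k=S_k-S_{k-1}$ have bounded conditional second moments. Now (\ref{Incr}) follows from the identity
\begin{equation*}
(S_{n+m}-S_n)^2=\sum_{k=n+1}^{n+m}\big(\Delta_k^2+2\Delta_k(S_{n+m}-S_k)\big).
\end{equation*}

By Minkowski's inequality in $L^{2\beta}$, estimate (\ref{Incr}) and the bound on $p_n$,
\begin{align*}
\|S_n\mathbf{1}_{A_n}\|_{2\beta}&\leq\|S_1\|_{2\beta}+\sum_{j\geq0:\,2^j<n}\big\|(S_{\min(2^{j+1},n)}-S_{2^j})\mathbf{1}_{A_{2^j}}\big\|_{2\beta}\\
&\leq C+C\sum_{j\geq0:\,2^j<n}2^{j/2}\,2^{-j/4}\leq Cn^{1/4}.
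\end{align*}
Thus $\E[M_n^2]\leq Cn^{\beta/2}$ for $n\geq1$, as required. $\square$

\medskip
\textbf{Proof of Corollary \ref{C_dich}}. Theorem 3.2 of \cite{PP} states that, for a positive increasing $f$ with $\sum n^{-3/2}f(n)<\infty$,
\begin{equation*}
\sup_n\sqrt n\;\PP\big(X_1+\cdots+X_k\geq-f(k),\ 1\leq k\leq n\big)<\infty.
\end{equation*}
Apply this to $f+j$, where $j$ is a positive integer. The gauge of the corresponding target is at most a constant times $(n+1)^{-1/2}$, so the tree has zero capacity in that gauge. By Theorem \ref{T_main}, a.s. there is no $j$ and no ray along which $S(v)\geq-f(|v|)-j$ for all $v\neq o$. A ray with only finitely many vertices satisfying $S(v)<-f(|v|)$ would have this property for some $j$. $\square$

\end{document}
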